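\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\varepsilon}
\newcommand{\kkk}{\mathcal{K}}
\newcommand{\mmm}{\mathcal{M}}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\fff}{\mathcal{F}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\inte}{\mathrm{Int}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Polish groups with the Steinhaus property]{The Polish groups whose Haar-null sets have the Steinhaus property}
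\author{Claude}
\date{Autonomous unpublished manuscript}

\footnotetext[1]{2020 \textit{Mathematics Subject Classification}: 54H11, 28C10, 22E65.}
\footnotetext[2]{\textit{Key words}: Haar-null sets, Steinhaus Theorem, conjugacy classes, quasi-invariant measures.}

\begin{abstract}
We determine the Polish groups in which $A^{-1}A$ is a neighborhood of the identity for every universally measurable set $A$ that is not Haar-null. This happens exactly when every element near the identity admits a probability measure that is quasi-invariant under translation by all of its conjugates. Every other Polish group contains a closed set $A$, left Haar-null but not Haar-null, such that $A^{-1}A$ has empty interior. For a closed subgroup of $S_\infty$, the criterion says that some open subgroup has relatively compact conjugacy classes. For a Hilbert--Lie group, it says that every operator $\ad X$ is Hilbert--Schmidt.
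\end{abstract}

\maketitle


\section{Introduction}

A universally measurable subset $A$ of a Polish group $G$ is \textit{Haar-null} if some Borel probability measure on $G$ vanishes on all the sets $xAh$ with $x,h\in G$. It is \textit{left Haar-null} if some such measure vanishes on all the sets $xA$. The Haar-null sets form a $\sigma$-ideal, introduced by J. P. R. Christensen \cite{Chr} as a substitute for the null sets of Haar measure (see also \cite{My} and \cite[\S3.2]{EN}). Let us say that $G$ has the \textit{Steinhaus property} if $1\in\inte(A^{-1}A)$ for every universally measurable $A\subseteq G$ that is not Haar-null. In this paper we find all Polish groups with this property.

Locally compact groups have it by the theorem of Steinhaus and Weil, and abelian groups have it by \cite{Chr}. The closest earlier result is due to S. Solecki \cite[Theorem 6.1]{S3}, who was working on problems of Christensen and Mycielski. He proved that a product $\prod_n H_n$ of countable groups has the Steinhaus property if and only if all but finitely many $H_n$ are FC, that is, have finite conjugacy classes. The same condition decides whether the left Haar-null subsets of such a product are Haar-null. For left Haar-null sets, Solecki \cite{S4} proved a Steinhaus theorem in groups amenable at $1$, and P. Dodos \cite{D} showed that in every Polish group $A^{-1}A$ is non-meager whenever $A$ is analytic and not left Haar-null. Dodos transferred the latter conclusion to Haar-null sets under a hypothesis on the conjugates of meager sets. An account of the problem is given in \cite[\S5.2]{EN}.

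Our criterion combines the reasons behind the two classical cases. Let $P(G)$ be the space of Borel probability measures on $G$, and let $\mu y$ be the image of $\mu$ under $x\mapsto xy$. We put
\[ Q(G)=\{g\in G: \exists\mu\in P(G)\ \forall h\in G\quad \mu\, hgh^{-1} \text{ is equivalent to } \mu\}. \]
If $G$ is locally compact, then one measure serves for all $g$. If $G$ is abelian, then an atomic measure on the powers of $g$ will do. In both cases $Q(G)=G$.
\medskip

\noindent\textbf{Theorem A.} \textit{Let $G$ be a Polish group. Then $Q(G)$ is an analytic normal subgroup of $G$, and the following hold.}
\begin{enumerate}
\item[(i)] \textit{If $Q(G)$ is open, then $G$ has the Steinhaus property.}
\item[(ii)] \textit{If $Q(G)$ is not open, then there is a closed set $A\subseteq G$ which is left Haar-null, is not Haar-null, and satisfies $\inte(A^{-1}A)=\varnothing$.}
\end{enumerate}
\medskip

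It follows that the Steinhaus property passes to closed subgroups and finite products, and that it forces the existence of a complete left-invariant metric (Corollary \ref{c:structure}). We also evaluate the criterion in two large classes of groups. The first is the class of \textit{non-archimedean} Polish groups, those with a base at $1$ of open subgroups. Up to isomorphism these are the closed subgroups of $S_\infty$, and they include the products considered by Solecki.
\medskip

\noindent\textbf{Theorem B.} \textit{For a non-archimedean Polish group $G$ the following are equivalent.}
\begin{enumerate}
\item[(i)] \textit{$G$ has the Steinhaus property.}
\item[(ii)] \textit{Every left Haar-null subset of $G$ is Haar-null.}
\item[(iii)] \textit{$G$ has an open subgroup $H$ such that every conjugacy class of $H$ is relatively compact.}
\end{enumerate}
\medskip

For connected groups, compactness gives way to a summability condition. By a \textit{Hilbert--Lie group} we mean a separable real Banach--Lie group whose Lie algebra is isomorphic, as a Banach space, to a Hilbert space.
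\medskip

\noindent\textbf{Theorem C.} \textit{A Hilbert--Lie group with Lie algebra $\lie$ has the Steinhaus property if and only if $\ad X$ is a Hilbert--Schmidt operator for every $X\in\lie$.}
\medskip

The measures in the definition of $Q(G)$ come with no uniformity in $g$ or $h$. The main step towards Theorem A(i) is to merge them into one measure that works for a whole sequence $g_n\to1$. For part (ii) we place a left translate of every member of a given family of compact sets so that the translates do not interact. Earlier constructions of this kind use an invariant metric \cite{S1} or a strong form of non-local compactness \cite{S4,Mal}. We need one that works in every non-locally-compact Polish group.

\subsection{Preliminaries}
We use \cite{K} as a reference for descriptive set theory. Throughout, $G$ is a Polish group, $P(G)$ has the weak topology, and the space $K(G)$ of non-empty compact subsets of $G$ has the Vietoris topology. A \textit{neighborhood} is a symmetric open neighborhood of $1$. For $S,U\subseteq G$ we write
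\[ [S]_U=\{usu^{-1}: s\in S,\ u\in U\},\qquad [S]=[S]_G,\qquad [g]_U=[\{g\}]_U. \]
The convolution $\mu*\nu$ is the law of $xy$ for independent $x,y$ with laws $\mu,\nu$. We fix a dense sequence $(h_k)$ in $G$ in which every term occurs infinitely often.

We also fix a compatible left-invariant metric $d\leq1$. A sequence $(x_n)$ converges if and only if both $(x_n)$ and $(x_n^{-1})$ are $d$-Cauchy. A set $T$ is \textit{left bounded} if it is totally bounded for $d$, that is, if for every neighborhood $W$ there is a finite $F$ with $T\subseteq FW$. A product of two left bounded sets is left bounded. A set $T$ is relatively compact if and only if $T$ and $T^{-1}$ are left bounded.

We shall form infinite convolutions in the manner of \cite{Chr,My}.
\begin{fact}
\label{f:prod} Suppose that non-empty compact sets $K_k$ are being chosen recursively. Once $K_0,\dots,K_{k-1}$ and a neighborhood $W_k$ have been specified, one can name a neighborhood $V_k$ so that the following holds, provided that $K_k\subseteq V_k$ for all $k$. For each $k$ the products $x_kx_{k+1}\cdots$ with $x_i\in K_i$ converge uniformly, and their values form a compact subset of $W_k$. These compact sets tend to $\{1\}$.
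\end{fact}
\begin{proof}
Take a compatible complete metric $d'$. Choose $\ee_k>0$, with $\ee_k\leq\ee_{k-1}/2$ if $k>0$, so that the closed $d'$-ball of radius $2\ee_k$ about $1$ lies in $W_k$. Choose $V_k$ so that $d'(px,p)<\ee_k$ for all $x\in V_k$ and all $p$ in the compact set $\{1\}\cup\bigcup_{j<k}K_j\cdots K_{k-1}$.
\end{proof}
When $K_k$ is the support of $\lambda_k\in P(G)$, we always denote by $\tau_k$ the law of $x_kx_{k+1}\cdots$, where the $x_i$ are independent with laws $\lambda_i$. Thus $\tau_k=\lambda_k*\tau_{k+1}$.
\begin{fact}
\label{f:levy} Let $B$ be universally measurable and $\theta<1$. Suppose that, for infinitely many $k$, we have $\tau_k(p^{-1}B)\leq\theta$ for $\lambda_0*\dots*\lambda_{k-1}$-almost all $p$. Then $\tau_0(B)=0$.
\end{fact}
Indeed, these numbers are the conditional probabilities of the event $x_0x_1\cdots\in B$ given $x_0,\dots,x_{k-1}$. By L\'evy's zero-one law they converge almost surely to the indicator of the event.


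\section{Overlaps of translated measures}

For $\mu\in P(G)$ and $y\in G$ let $\omega(\mu,y)$ be the total mass of $\mu\wedge\mu y$. It vanishes exactly when $\mu$ and $\mu y$ are mutually singular. It is the largest mass of a measure $\alpha$ with $\alpha\leq\mu$ and $\alpha y\leq\mu$, and by the Hahn decomposition
\begin{equation}
\label{e:min} \omega(\mu,y)=\min_B\big(\mu(G\setminus B)+\mu(By)\big),
\end{equation}
where $B$ may range over the Borel sets or over the universally measurable sets.
\begin{lem}
\label{l:basic} The function $\omega$ has the following properties.
\begin{enumerate}
\item[(i)] It is upper semicontinuous on $P(G)\times G$ and concave in $\mu$. Moreover, $\omega(\mu,y)=\omega(\mu,y^{-1})=\omega(\mu x^{-1},xyx^{-1})$.
\item[(ii)] If $B$ is universally measurable and $B\cap By=\varnothing$, then $\mu(B)\leq1-\omega(\mu,y)/2$.
\item[(iii)] If $\mmm\subseteq P(G)$ is compact and $c>0$, then the set of all $y$ with $\omega(\mu,y)\geq c$ for some $\mu\in\mmm$ is relatively compact.
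\item[(iv)] If $\alpha\leq\nu$ and $\alpha z\leq\nu$, then
\[ \omega(\mu*\nu,yz)\geq\int\omega(\mu,xyx^{-1})\,d\alpha(x). \]
In particular, $\omega(\mu*\nu,z)\geq\omega(\nu,z)$ and $\omega(\mu*\nu,y)\geq\int\omega(\mu,xyx^{-1})\,d\nu(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
The number $\omega(\mu,y)$ is the infimum of $\int f\,d\mu+\int(1-f)\,d(\mu y)$ over continuous $f:G\to[0,1]$. This gives semicontinuity and concavity, and the identities in (i) follow by translating. Part (ii) follows from \eqref{e:min}. For (iii), Prokhorov's theorem gives a compact $K$ with $\mu(K)>1-c/2$ for all $\mu\in\mmm$. By (ii), the set in question lies in $K^{-1}K$. Finally, for every Borel set $B$,
\[ \mu*\nu(G\setminus B)+\mu*\nu(Byz)\geq\int\big(\mu(G\setminus Bx^{-1})+\mu(Byx^{-1})\big)\,d\alpha(x). \]
As $Byx^{-1}=(Bx^{-1})(xyx^{-1})$, part (iv) follows from \eqref{e:min}.
\end{proof}
The next lemma moves a measure into a small set while keeping its overlaps with nearby translates.
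\begin{lem}
\label{l:fold} Let $\mu\in P(G)$, $c>0$, and let $V$ be a neighborhood. There are a neighborhood $W$ and an open set $\ooo\subseteq P(G)$ containing $\mu$ with the following property. For every $\nu\in\ooo$ there is $\nu'\in P(G)$, with compact support contained in $V$, such that $\omega(\nu',y)\geq c/2$ whenever $y\in W$ and $\omega(\nu,y)\geq c$.
\end{lem}
\begin{proof}
Let $\eta=c/6$. Choose disjoint compact sets $K_1,\dots,K_m$ and points $x_i$ with $K_i\subseteq x_iV$ and $\mu(\bigcup_iK_i)>1-\eta$. Choose $W$ so that the sets $K_iW^2$ are disjoint and $K_iW^2\subseteq x_iV$. Put $O=\bigcup_iK_iW$ and $\ooo=\{\nu:\nu(O)>1-\eta\}$. Define $r:G\to V$ by $r(x)=x_i^{-1}x$ on $K_iW^2$ and $r(x)=1$ elsewhere. Then $r(xy)=r(x)y$ for $x\in O$ and $y\in W$.

Let $\nu\in\ooo$ and $y\in W$. If $\alpha\leq\nu$ and $\alpha y\leq\nu$, then $\alpha'=r_*(\alpha|_O)$ satisfies $\alpha'\leq r_*\nu$ and $\alpha'y\leq r_*\nu$. Hence $\omega(r_*\nu,y)\geq\omega(\nu,y)-\eta$. We obtain a measure $\nu'$ with compact support in $V$ by moving mass less than $\eta$ of $r_*\nu$ to the point $1$. By \eqref{e:min}, this lowers each overlap by at most $2\eta$.
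\end{proof}
We close this section with a test for Haar-null sets, related to one that E.~Matou\v{s}kov\'a \cite{Mat} gave for Banach spaces. It is important for us that $\theta$ may be close to $1$ and that only small right translations are involved.
\begin{lem}
\label{l:test} Let $A$ be universally measurable, $U$ a neighborhood and $\theta<1$. Suppose that for every neighborhood $V$ there is $\nu\in P(G)$, with compact support contained in $V$, such that $\nu(xAh)\leq\theta$ for all $x\in G$ and $h\in U$. Then $A$ is Haar-null.
\end{lem}
\begin{proof}
The image $\lambda_k$ of such a measure under $y\mapsto h_k^{-1}yh_k$ satisfies $\lambda_k(xAh)\leq\theta$ for $x\in G$ and $h\in Uh_k$. Its support can be made as small as we please, so we may choose the $\lambda_k$ as in Fact \ref{f:prod}. Let $x,h\in G$ and pick $j$ with $h\in Uh_j$. For all large $k$ with $h_k=h_j$ we have $ht^{-1}\in Uh_k$ for every $t\in\supp\tau_{k+1}$. For these $k$ and every $p$,
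\[ \tau_k(p^{-1}xAh)=\int\lambda_k(p^{-1}xAht^{-1})\,d\tau_{k+1}(t)\leq\theta. \]
By Fact \ref{f:levy}, $\tau_0(xAh)=0$.
\end{proof}


\section{Admissible sets and the group $Q(G)$}

We call $S\subseteq G$ \textit{admissible} if $\inf_{y\in S}\omega(\mu,y)>0$ for some $\mu\in P(G)$. We call it \textit{stably admissible} if $[S]_U$ is admissible for some neighborhood $U$.
\begin{lem}
\label{l:mult} Let $U$ be a neighborhood and suppose that $[S]_{U^2}$ is admissible. Let $\mmm\subseteq P(G)$ be compact and $c>0$. Then there are $\sigma\in P(G)$ and $c'>0$ such that $\omega(\sigma*\nu,y^{-1}z)\geq c'$ whenever $y\in[S]_U$, $\nu\in\mmm$ and $\omega(\nu,z)\geq c$. In particular, $([S]_U)^{-1}T$ is admissible for every admissible set $T$.
\end{lem}
\begin{proof}
Suppose that $\omega(\mu,\cdot)\geq c_0>0$ on $[S]_{U^2}$. Choose a compact $C$ with $\nu(C)\geq1-c/2$ for all $\nu\in\mmm$, and a non-empty finite $F$ with $C\subseteq FU$. Let $\sigma$ be the average of the measures $\mu f^{-1}$ for $f\in F$. If $x\in C$ and $y\in[S]_U$, then $xyx^{-1}\in f[S]_{U^2}f^{-1}$ for some $f\in F$. By Lemma \ref{l:basic}(i), $\omega(\sigma,xy^{-1}x^{-1})\geq c_0/|F|$. If $\nu\in\mmm$ and $\omega(\nu,z)\geq c$, then $\alpha=\nu\wedge\nu z^{-1}$ has $\alpha(C)\geq c/2$. Lemma \ref{l:basic}(iv) gives the result with $c'=c_0c/(2|F|)$.
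\end{proof}
\begin{prop}
\label{p:qi} If $S$ is stably admissible, then there is $\mu\in P(G)$ such that $\mu y$ is equivalent to $\mu$ for every $y\in[S]$.
\end{prop}
\begin{proof}
We may assume that $S=S^{-1}$. Choose $U$ so that $[S]_{U^4}$ is admissible, and put $T=[S]_{U^2}$. By Lemma \ref{l:mult}, $TT$ is admissible. We apply Lemma \ref{l:fold} to a measure witnessing this and conjugate the result by $h_k$. In this way we get a constant $c>0$, measures $\lambda_k$ as in Fact \ref{f:prod}, and neighborhoods $O_k$ such that
\[ \omega(\lambda_k,e)\geq c\quad\text{for all } e\in O_k\cap h_kTTh_k^{-1}. \]
Let $\Gamma$ be a countable subgroup of $G$ that contains a dense subset of each $[S]_{h_kU}$. Let $\mu$ be a convex combination, with positive weights, of all the measures $\tau_0\gamma$ for $\gamma\in\Gamma$. Then $\mu\gamma$ is equivalent to $\mu$ for $\gamma\in\Gamma$.

We show that $\tau_0y\ll\mu$ for every $y\in[S]$. Let $B$ be a Borel set with $\mu(B)=0$, and pick $j$ with $y\in[S]_{h_jU}$. Consider any $k$ with $h_k=h_j$ that is large enough to give $\supp\tau_{k+1}\subseteq h_kUh_k^{-1}$. Choose $\gamma\in\Gamma\cap[S]_{h_kU}$ so close to $y$ that $e=y\gamma^{-1}$ satisfies $tet^{-1}\in O_k$ for all $t\in\supp\tau_{k+1}$. For such $t$, both $tyt^{-1}$ and $t\gamma^{-1}t^{-1}$ lie in $h_kTh_k^{-1}$. Therefore $\omega(\lambda_k,tet^{-1})\geq c$, and Lemma \ref{l:basic}(iv) yields $\omega(\tau_k,e)\geq c$. Since $\tau_0(B\gamma^{-1})=0$, we have
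\[ \tau_k(p^{-1}By^{-1}e)=\tau_k(p^{-1}B\gamma^{-1})=0 \]
for $\lambda_0*\dots*\lambda_{k-1}$-almost all $p$. By \eqref{e:min}, $\tau_k(p^{-1}By^{-1})\leq1-c$ for these $p$. Fact \ref{f:levy} now gives $\tau_0(By^{-1})=0$, as required.

Finally, for $y\in[S]$ and $\gamma\in\Gamma$ we get $\tau_0\gamma y=(\tau_0\,\gamma y\gamma^{-1})\gamma\ll\mu\gamma\ll\mu$. Hence $\mu y\ll\mu$, and the same holds for $y^{-1}$.
\end{proof}
For a neighborhood $U$ and $c>0$ we set
\[ R(U,c)=\{(g,\mu)\in G\times P(G):\omega(\mu,y)\geq c\text{ for all }y\in[g]_U\}. \]
This set is closed by Lemma \ref{l:basic}(i), so its projection $Q(U,c)$ to $G$ is analytic.
\begin{cor}
\label{c:Q} For $g\in G$ the following are equivalent.
\begin{enumerate}
\item[(i)] $g\in Q(G)$.
\item[(ii)] There is $\mu\in P(G)$ such that $\{h:\omega(\mu,hgh^{-1})>0\}$ is non-meager.
\item[(iii)] $\{g\}$ is stably admissible.
\end{enumerate}
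Moreover, $Q(G)$ is an analytic normal subgroup. Either it is meager, or it is open and some $Q(U,c)$ is non-meager.
\end{cor}
\begin{proof}
Plainly (i) implies (ii), and (iii) implies (i) by Proposition \ref{p:qi}. If (ii) holds, then one of the closed sets $\{h:\omega(\mu,hgh^{-1})\geq1/n\}$ contains a set $xU$ with $U$ a neighborhood. The measure $\mu x$ then shows that $[g]_U$ is admissible.

By definition $Q(G)$ is invariant under conjugation. By (iii) and Lemma \ref{l:mult} it is a subgroup, and by (iii) it is a countable union of sets $Q(U,c)$. The last assertion follows from Pettis' theorem \cite[Theorem 9.9]{K}.
\end{proof}
We now come to the main result of this section.
\begin{prop}
\label{p:merge} Suppose that $Q(G)$ is open. Then every sequence $g_n\to1$ has a subsequence whose range is stably admissible.
\end{prop}
\begin{proof}
Fix $U$ and $c$ such that $Q(U^3,c)$ is non-meager. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{K}, $R(U^3,c)$ has a Baire measurable uniformization. By \cite[Theorem 8.38]{K}, it is defined and continuous on a co-meager subset $Y$ of some non-empty open set $O$. Pick $a\in Y$ outside the meager set $\bigcup_n(O\setminus Y)g_n^{-1}$, and put $a_n=ag_n$. Then $a_n\in Y$ for all large $n$. After dropping finitely many terms, we obtain a convergent sequence $\nu_n\to\nu$ in $P(G)$ such that
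\[ \omega(\nu_n,y)\geq c\quad\text{for all }y\in[a_n]_{U^3}. \]

By Lemma \ref{l:basic}(iii), the closures $S_n$ of the sets $[a_n]_U$ lie in one compact set. Passing to a subsequence, we may assume that $S_n\to S$ in $K(G)$. Then $[a]_U\subseteq S$, and upper semicontinuity gives $\omega(\nu,\cdot)\geq c$ on $[S]_{U^2}$. Lemma \ref{l:mult}, with $\mmm=\{\nu\}\cup\{\nu_n:n\in\nn\}$, provides $\sigma$ and $c'>0$ such that
\begin{align}
\omega(\sigma*\nu,y^{-1}z)&\geq c'\quad\text{for }y,z\in[S]_U, \label{e:lim}\\
\omega(\sigma*\nu_n,y^{-1}z)&\geq c'\quad\text{for }y\in[S]_U,\ z\in[a_n]_{U^2}. \label{e:n}
\end{align}

We choose $\lambda_k$ and $n_0<n_1<\cdots$ recursively, starting with $W_0=U$. Given $W_k$, let $V_k$ be supplied by Fact \ref{f:prod}. Apply Lemma \ref{l:fold} to $\sigma*\nu$, $c'$ and $V_k$, obtaining $W$ and $\ooo$. Choose a neighborhood $W_{k+1}\subseteq U$ with $W_{k+1}^3\subseteq W$. Then take $n_k$ so large that $\sigma*\nu_{n_k}\in\ooo$ and $S_{n_k}\subseteq SW_{k+1}$. Let $\lambda_k=(\sigma*\nu_{n_k})'$ be the measure given by the lemma.

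We claim that $\mu=\sigma*\nu*\tau_0$ satisfies $\omega(\mu,ug_{n_k}u^{-1})\geq(c')^2/2$ for all $k$ and all $u\in U$. Put $b=uau^{-1}\in S$ and $z=ua_{n_k}u^{-1}$. Write $z=se$ with $s\in S$ and $e\in W_{k+1}$, so that
\[ ug_{n_k}u^{-1}=(b^{-1}s)\,e. \]
If $t\in\supp\tau_{k+1}\subseteq W_{k+1}$, then $tet^{-1}=(tst^{-1})^{-1}(tzt^{-1})$ lies in $W_{k+1}^3$. By \eqref{e:n} and the choice of $\lambda_k$, we have $\omega(\lambda_k,tet^{-1})\geq c'/2$. The two special cases of Lemma \ref{l:basic}(iv) give
\[ \omega(\tau_0,e)\geq\omega(\tau_k,e)\geq c'/2. \]
On the other hand, \eqref{e:lim} gives $\omega(\sigma*\nu,xb^{-1}sx^{-1})\geq c'$ for all $x\in\supp\tau_0\subseteq U$. One more application of Lemma \ref{l:basic}(iv), with $\alpha=\tau_0\wedge\tau_0e^{-1}$, proves the claim.
\end{proof}


\section{Disjoint translates of compact sets}

In this section $G$ is not locally compact. We say that $v$ \textit{moves $y$ by at most} $\delta$ if $d(vy,y)\leq\delta$. For fixed $u,v$ the function $y\mapsto d(uy,vy)$ is $2$-Lipschitz. Consequently, given a left bounded set $T$ and $\delta>0$, all $v$ in some neighborhood move every point of $T$ by at most $\delta$.
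\begin{lem}
\label{l:seq} Every neighborhood $U$ contains a sequence $(u_k)$ such that
\[ \rho(y)=\lim_{k,l\to\infty,\ k\neq l}d(u_ky,u_ly) \]
exists for every $y\in G$ and defines a positive continuous function. If $d$ is not complete, we can also arrange that $\{u_k^{-1}:k\in\nn\}$ is left bounded.
\end{lem}
\begin{proof}
Right translations are uniformly continuous for $d$. We first find a sequence in $U$ with no $d$-Cauchy subsequence. If $d$ is complete, there is one because $U$ is not relatively compact. Otherwise, take a divergent $d$-Cauchy sequence $(y_k)$, and note that $(y_k^{-1})$ has no Cauchy subsequence. For large $m$ the sequence $u_k=y_{m+k}^{-1}y_m$ will do, and $(u_k^{-1})$ is Cauchy.

By Ramsey's theorem and a diagonal argument, we may pass to a subsequence for which $\rho$ exists on a countable dense set. By the Lipschitz bound, it then exists everywhere and is continuous. It is positive because no sequence $(u_ky)$ is Cauchy.
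\end{proof}
As in Solecki's construction for groups with an invariant metric \cite{S1}, the idea of the next proof is to make every point of a translate carry a code of the translated set. We read the code from the speed at which $(h_j)$ approximates the point.
\begin{prop}
\label{p:disjoint} Let $\kkk\subseteq K(G)$ be a non-empty $G_\delta$ set, and let $D\subseteq G$ be countable with $1\in D$. There are a continuous surjection $z\mapsto K_z$ from $\nn^\nn$ onto $\kkk$ and a continuous map $z\mapsto x_z$ into $G$ such that
\begin{enumerate}
\item[(i)] the sets $x_zK_zD$, for $z\in\nn^\nn$, are pairwise disjoint;
\item[(ii)] for each $i\in\nn$ the set $A_i=\bigcup\{x_zK_z:z(0)=i\}$ is closed.
\end{enumerate}
\end{prop}
\begin{proof}
Write $D$ as an increasing union of finite sets $D_n$ containing $1$, and fix a compatible complete metric on $\kkk$.

\textit{Step 1: the scales.} We construct non-empty open sets $\kkk_s\subseteq\kkk$ for $s\in\nn^{<\nn}$, with $\kkk_\varnothing=\kkk$. The sets $\kkk_t$, where $t$ ranges over the immediate successors of $s$, will cover $\kkk_s$, have closures contained in $\kkk_s$, and have diameter at most $2^{-|t|}$. To each $t\neq\varnothing$ we attach a number $\delta_t>0$, a non-empty finite set $F_t$, and a sequence $(u^t_k)$ with all the properties in Lemma \ref{l:seq}. Its limit function is denoted by $\rho_t$.

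Put $L_t=\{y:d(y,F_t)<\delta_t\}$ and $\delta_\varnothing=1$. If $d$ is complete, let $T_s=\{1\}$. Otherwise, let $T_s$ consist of $1$ and the inverses of all products $u^{s|1}_{k_1}u^{s|2}_{k_2}\cdots u^s_{k_{|s|}}$. In either case $T_s$ is left bounded. For every immediate successor $t$ of $s$ we require the following.
\begin{enumerate}
\item[(a)] $KD_{|t|}\subseteq L_t$ for all $K\in\kkk_t$.
\item[(b)] If $y\in F_t$, then $\rho_t(y)\geq100\delta_t$, and $|d(u^t_ky,u^t_ly)-\rho_t(y)|\leq\delta_t$ for all $k\neq l$.
\item[(c)] Each $u^t_k$ moves every point of $L_t\cup T_s$ by at most $\delta_s/10$.
\end{enumerate}
Suppose that the construction has reached $s$. Let $K\in\kkk_s$ and $C=KD_{|s|+1}$. By Lemma \ref{l:seq}, choose a sequence whose terms move the points of $C\cup T_s$ by at most $\delta_s/20$. Let $\delta=\frac1{100}\min_C\rho$, so that $\delta\leq\delta_s/1000$. Choose a finite $F\subseteq C$ with $d(y,F)<\delta$ for all $y\in C$. These data satisfy (c), and they satisfy (b) after we drop finitely many terms of the sequence. The inclusion in (a) holds for all compact sets near $K$. So the Lindel\"of property gives the successors of $s$, with repetitions if necessary.

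By (b) and (c),
\begin{equation}
\label{e:scales} 100\delta_t\leq\rho_t(y)\leq\delta_s/5\quad\text{for }y\in F_t.
\end{equation}
Let $K_z$ be the unique member of $\bigcap_n\kkk_{z|n}$. This defines a continuous surjection onto $\kkk$.

\textit{Step 2: the translations.} Put $p_s=1$ when $|s|=1$. List the nodes of length at least $2$ in one sequence, each after its predecessors. We assign to them, in this order, elements $p_t\in G$ and pairwise disjoint integer intervals $I_t=[a_t,b_t]$.

Let $t$ be the next node and $s$ its immediate predecessor. Choose $a_t$ above all the intervals defined so far. For $y\in F_s$ the points $p_su^s_ky$, $k\in\nn$, have mutual distances at least $0.99\rho_s(y)$. So a given $h_j$ is within $\frac25\rho_s(y)$ of at most one of them. Hence there is $k$ such that $p_t=p_su^s_k$ satisfies
\begin{enumerate}
\item[(d)] $d(h_j,p_ty)\geq\frac25\rho_s(y)$ for all $j<a_t$ and $y\in F_s$.
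\end{enumerate}
Then choose $b_t\geq a_t$ so that
\begin{enumerate}
\item[(e)] for each $y\in F_t$ there is $j\leq b_t$ with $d(h_j,p_tu^t_0y)<\delta_t$.
\end{enumerate}
By (c) and \eqref{e:scales}, the sequence $(p_{z|n})$ is $d$-Cauchy, uniformly in $z$. If $d$ is not complete, the choice of $T_s$ makes $(p_{z|n}^{-1})$ Cauchy as well. Thus $x_z=\lim_np_{z|n}$ exists and depends continuously on $z$.

\textit{Step 3: reading the code.} For $x\in G$ and $r>0$ let $j(x,r)$ be the least $j$ with $d(x,h_j)<r$. Fix $z$, and abbreviate the index $z|n$ to $n$. Let $x=x_zy$, where $y\in K_zD_m$ and $m\geq1$. For $n\geq m$ choose $f_n\in F_n$ with $d(y,f_n)<\delta_n$, and put $r_n=\rho_n(f_n)$. By \eqref{e:scales}, $r_n\geq100\delta_n$ and $r_{n+1}\leq r_n/500$. By (a) and (c),
\[ d(x,p_{n+1}f_n)<\delta_n+\sum_{l>n}d(p_{l+1}y,p_ly)\leq\delta_n+\sum_{l>n}\delta_{l-1}/10<2\delta_n. \]
Also, $d(p_{n+1}f_n,p_nu^n_0f_n)\leq r_n+\delta_n$ by (b). So (d) and (e) give, respectively,
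\begin{equation}
\label{e:code} j(x,r)\geq a_{n+1}\ \text{ if } r\leq r_n/3,\qquad j(x,r)\leq b_n\ \text{ if } r\geq2r_n\text{ and }n\geq2.
\end{equation}
It follows that $j(x,r)\in I_{z|(n+1)}$ for every $r$ in $J_n=[2r_{n+1},r_n/3]$. The ratio of the endpoints of $J_n$ exceeds $6$, while the gap between $J_n$ and $J_{n+1}$ has ratio exactly $6$.

Suppose that $x$ also belongs to $x_wK_wD$, and let $J'_l$ be the corresponding intervals. Since $J_n$ does not fit into a gap between two consecutive $J'_l$, it meets some $J'_l$ once $n$ is large. Then $I_{z|(n+1)}$ meets $I_{w|(l+1)}$, and so $z|(n+1)=w|(l+1)$. Hence $z=w$, which proves (i).

For (ii), consider a convergent sequence of points $y_l\in x_{z_l}K_{z_l}$ with $z_l(0)=i$. For each $r>0$ the numbers $j(y_l,r)$ are bounded. If $z_l$ extends an immediate successor $t$ of $s\neq\varnothing$, then $j(y_l,\delta_s)\geq a_t$ by \eqref{e:code}. The numbers $a_t$ are distinct, so only finitely many successors of each such $s$ occur. Therefore a subsequence of $(z_l)$ converges to some $z$ with $z(0)=i$. By continuity, $\lim_ly_l\in x_zK_z$.
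\end{proof}


\section{The Steinhaus property in Polish groups}

\begin{proof}[Proof of Theorem A]
The first assertion is part of Corollary \ref{c:Q}.

(i) Let $A$ be universally measurable with $1\notin\inte(A^{-1}A)$. There is a sequence $g_n\to1$ with $A\cap Ag_n=\varnothing$ for all $n$. By Proposition \ref{p:merge}, we may assume that there are $\mu$, $U$ and $c>0$ with $\omega(\mu,\cdot)\geq c$ on every $[g_n]_U$. Given a neighborhood $V$, let $W$ and $\mu'$ be provided by Lemma \ref{l:fold}. Let $x\in G$ and $h\in U$. For large $n$ the element $y=h^{-1}g_nh$ lies in $W$, and so $\omega(\mu',y)\geq c/2$. The sets $xAh$ and $xAhy=xAg_nh$ are disjoint. By Lemma \ref{l:basic}(ii), $\mu'(xAh)\leq1-c/4$. Lemma \ref{l:test} shows that $A$ is Haar-null.

(ii) Now $Q(G)$ is meager. In particular, $G$ is not locally compact. We choose $g_0,g_1,\dots$ recursively, using the mirror image of Fact \ref{f:prod}, so that the products $\cdots g_1^{\ee_1}g_0^{\ee_0}$ with $\ee_i\in\{0,1\}$ converge uniformly. At each step we avoid a meager set, so that $p^{-1}g_kp'\notin Q(G)$ for all $p,p'$ of the form $g_{k-1}^{\ee_{k-1}}\cdots g_0^{\ee_0}$. Let $E$ be a countable dense subset of $G$ that is disjoint from $Q(G)$ and contains all these elements $p^{-1}g_kp'$.

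The family
\[ \kkk=\{K\in K(G):K^{-1}K\cap E=\varnothing\} \]
is $G_\delta$ and contains the singletons. Apply Proposition \ref{p:disjoint} to $\kkk$ and $D=E\cup\{1\}$, and let $A_\infty=\bigcup_iA_i$. Suppose that $a\in x_zK_z$, $g\in E$ and $ag\in x_wK_w$. Then $w=z$ by disjointness, so $g\in K_z^{-1}K_z$, which is impossible. Thus $A_\infty^{-1}A_\infty$ misses $E$ and has empty interior.
\begin{claim}
\label{cl:null} The set $A_\infty$ is left Haar-null and is not Haar-null.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:null}]
Let $\lambda$ be the law of $\cdots g_1^{\ee_1}g_0^{\ee_0}$ for independent uniform $\ee_i$, and let $x\in G$. Fix all $\ee_i$ with $i\geq k$. By the choice of $E$, at most one of the $2^k$ remaining possibilities gives a point of $xA_\infty$. Hence $\lambda(xA_\infty)\leq2^{-k}$ for every $k$, and $A_\infty$ is left Haar-null.

Next, let $\mu\in P(G)$. By Corollary \ref{c:Q} and the Baire category theorem, there is $h$ such that $\omega(\mu,hgh^{-1})=0$ for all $g\in E$. So $\nu=\mu h$ satisfies $\omega(\nu,g)=0$ for all $g\in E$. By \eqref{e:min}, there are Borel sets $B_g$ with $\nu(B_g)=1$ and $\nu(B_gg)=0$. The set $B=\bigcap_{g\in E}(B_g\setminus B_gg)$ has full $\nu$-measure, and $B^{-1}B\cap E=\varnothing$. Take a compact $K\subseteq B$ with $\nu(K)>0$. Then $K=K_z$ for some $z$, and
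\[ \mu(x_z^{-1}A_\infty h^{-1})=\nu(x_z^{-1}A_\infty)\geq\nu(K)>0. \qedhere \]
\end{proof}
Since the Haar-null sets form a $\sigma$-ideal, one of the closed sets $A_i$ is not Haar-null. This set has all the required properties.
\end{proof}
To draw structural consequences we need a uniform boundedness principle.
\begin{lem}
\label{l:ub} Let $H$ be a Polish group, and let $U\subseteq H$ be such that $[g]_U$ is relatively compact for every $g\in H$. Then for every neighborhood $W$ there are a neighborhood $V$ and a finite set $F$ with $[V]_U\subseteq FW$. Moreover, $[C]_U$ is relatively compact for every compact $C\subseteq H$.
\end{lem}
\begin{proof}
Choose a neighborhood $W_1$ with $W_1^3\subseteq W$. As $F_1$ ranges over the finite subsets of a countable dense set, the closed sets $\{g:[g]_U\subseteq F_1\overline{W_1}\}$ cover $H$. One of them contains a set $aV$, with $V$ a neighborhood. Then $[V]_U\subseteq([a]_U)^{-1}F_1W_1^2\subseteq FW$ for some finite $F$.

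If $C$ is compact, then $C\subseteq F_2V$ with $F_2$ finite. So $[C]_U\subseteq[F_2]_UFW$ is covered by finitely many left translates of $W^2$. Thus $[C]_U$ is left bounded, and so is its inverse $[C^{-1}]_U$.
\end{proof}
\begin{cor}
\label{c:structure} Let $G$ be a Polish group with the Steinhaus property.
\begin{enumerate}
\item[(i)] There are an open subgroup $H$ and a neighborhood $U\subseteq H$ such that $[g]_U$ is relatively compact for every $g\in H$.
\item[(ii)] $G$ has a compatible complete left-invariant metric.
\item[(iii)] Every closed subgroup of $G$ has the Steinhaus property, and so does the product of $G$ with any Polish group that has it.
\end{enumerate}
\end{cor}
\begin{proof}
(i) By Theorem A and Corollary \ref{c:Q}, some $Q(U,c)$ is non-meager. The elements $g$ for which $[g]_U$ is relatively compact form a subgroup $H$. It contains $Q(U,c)$ by Lemma \ref{l:basic}(iii), so it is open by Pettis' theorem. Replace $U$ by $U\cap H$.

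(ii) Let $(x_n)$ be $d$-Cauchy. After dropping finitely many terms and translating on the left, we may assume that it lies in $U$. Given a neighborhood $W\subseteq H$, take $V$ and $F$ from Lemma \ref{l:ub}. For a large $m$ and all $n\geq m$,
\[ x_mx_n^{-1}=x_m(x_n^{-1}x_m)x_m^{-1}\in[V]_U\subseteq FW. \]
Hence $\{x_n^{-1}:n\in\nn\}$ is left bounded. So the range of $(x_n)$ is relatively compact, and the sequence converges.

(iii) Let $L$ be a closed subgroup. A Borel selector for its left cosets \cite[Theorem 12.17]{K} gives a Borel map $r:G\to L$ with $r(xy)=r(x)y$ for $y\in L$. Pushing measures forward by $r$, we see that $Q(G)\cap L\subseteq Q(L)$. Product measures show that $Q(G)\times Q(G')\subseteq Q(G\times G')$. Now apply Theorem A.
\end{proof}
For instance, alternative (ii) of Theorem A holds in every Polish group that has a closed subgroup isomorphic to $S_\infty$, to the unitary group of $\ell_2$ with the strong topology, or to the homeomorphism group of $[0,1]$.


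\section{Non-archimedean groups}

\begin{proof}[Proof of Theorem B]
Theorem A shows that (ii) implies (i). To get (iii) from (i), take an open subgroup inside the neighborhood $U$ of Corollary \ref{c:structure}(i). It remains to derive (ii) from (iii), so let $H$ be as in (iii).
\begin{claim}
\label{cl:K} There is a compact normal subgroup $K$ of $H$ such that $H/K$ has a base at $1$ consisting of open normal subgroups.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:K}]
For a sequence $\mathbf u=(u_n)$ in $H$, let $M_{\mathbf u}$ be the set of limits of the convergent sequences $(u_ng_nu_n^{-1})$ with $g_n\to1$ in $H$. This is a subgroup of $H$. It is normal, because for $x\in H$ the elements $x_n=u_n^{-1}xu_n$ stay in a compact set, so that $x_ng_nx_n^{-1}\to1$ whenever $g_n\to1$. Let $Z$ be the union of all the $M_{\mathbf u}$. By Lemma \ref{l:ub} with $U=H$, the set $Z$ is left bounded.

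Let $W$ be an open subgroup of $H$. Then $Z\subseteq FW$ for some finite $F\subseteq Z$. So $Z\subseteq M_1\cdots M_rW$, where the $M_i$ are among the groups $M_{\mathbf u}$. This product is a subgroup, and it is a finite union of left cosets of $W$ because $M_1\cdots M_r$ is left bounded. As $W$ was arbitrary, the group generated by $Z$ is left bounded. Its closure $K$ is therefore a compact normal subgroup.

For each open subgroup $W$ there is a neighborhood $V$ with $[V]_H\subseteq KW$. Otherwise we could find $g_n\to1$ and $u_n\in H$ with $u_ng_nu_n^{-1}\notin KW$. By Lemma \ref{l:ub} a subsequence would converge, and its limit would be a point of $Z$ outside $KW$. So $K\cup[V]_H$ generates an open normal subgroup contained in $KW$.
\end{proof}
\begin{claim}
\label{cl:adm} Every compact subset of $H$ is admissible.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:adm}]
Measures on $H/K$ lift to $H$ by means of the Haar measure of $K$, and the lifting commutes with right translations. So we may assume that $H$ has a base $H=N_0\supseteq N_1\supseteq\cdots$ of open normal subgroups. The discrete groups $N_k/N_{k+1}$ are FC, hence amenable. We use products of F\o lner sets, as is done for direct products in \cite{S2,S3}.

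Let $C_0\subseteq H$ be compact. Given a compact $C_k\subseteq N_k$, choose a non-empty finite $F_k\subseteq N_k$, whose elements are distinct modulo $N_{k+1}$, such that for every $y\in C_k$
\[ |\{x\in F_k:xy\notin N_{k+1}F_k\}|\leq2^{-k-2}|F_k|. \]
Put $C_{k+1}=N_{k+1}\cap F_kC_kF_k^{-1}$. Let $\mu$ be the law of the convergent product $\cdots x_1x_0$, where the $x_k$ are independent and uniform in $F_k$. The products $x_k\cdots x_0$ are distinct modulo $N_{k+1}$. So the image of $\mu$ in $H/N_{k+1}$ is uniform on the image of $F_k\cdots F_0$.

Let $y_0\in C_0$. With probability at least $1/2$ we can write, successively for all $k$, $x_ky_k=y_{k+1}x'_k$ with $y_{k+1}\in C_{k+1}$ and $x'_k\in F_k$. In that case $x_k\cdots x_0y_0\in N_{k+1}F_k\cdots F_0$. Hence the images of $\mu$ and $\mu y_0$ in $H/N_{k+1}$ have overlap at least $1/2$. Every Borel set can be approximated in $(\mu+\mu y_0^{-1})$-measure by a union of cosets of some $N_k$. So \eqref{e:min} gives $\omega(\mu,y_0)\geq1/2$.
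\end{proof}
Now let $A$ be left Haar-null, as witnessed by $\mu$. After restricting $\mu$, normalizing it and translating it on the left, we may assume that its support $C$ is a compact subset of $H$. By Lemma \ref{l:ub} and Claim \ref{cl:adm}, $[C]_H$ is admissible. Proposition \ref{p:qi} gives $\nu\in P(G)$ that is equivalent to $\nu y$ for all $y\in[C]$. For $h\in G$ let $\mu^h$ be the image of $\mu$ under $y\mapsto h^{-1}yh$. Then $\nu*\mu^h$ is equivalent to $\nu$, and for every $x\in G$,
\[ \nu*\mu^h(xAh)=\int\mu(hp^{-1}xA)\,d\nu(p)=0. \]
Hence $\nu(xAh)=0$ for all $x$ and $h$, and $A$ is Haar-null.
\end{proof}


\section{Hilbert--Lie groups}

Let $G$ be a Hilbert--Lie group, and fix a Hilbert norm $|\cdot|$ on $\lie$. We write $e^X$ for $\exp X$, $\log$ for the local inverse of $\exp$, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. For small $X$, the operator $\Ad(e^{-X})-I$ is the product of $\ad X$ and an invertible operator. So Theorem C follows from Theorem A and the next two propositions.
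\begin{prop}
If $g\in Q(G)$, then $T=\Ad(g^{-1})-I$ is Hilbert--Schmidt.
\end{prop}
\begin{proof}
Put $y(Y)=g^{-1}e^Yge^{-Y}$ and $\Phi(Z,Y)=\log(e^Zy(Y))$. The map $\Phi$ is analytic near $(0,0)$. Its derivative in $Y$ has the form $B_1TB_2$. Here $B_2$ is the left logarithmic derivative of $\exp$ at $Y$, and $B_1$ is $\Ad(e^Y)$ followed by the inverse of the left logarithmic derivative of $\exp$ at $\Phi(Z,Y)$. Choose $r_0\in(0,1)$ and $C$ so that, for $|Z|,|Y|\leq r_0$, we have $|\Phi|\leq1$ and $\|B_i-I\|\leq1/10$, and the first two derivatives of $\Phi$ in $Y$ are bounded by $C$.

By Corollary \ref{c:Q} and Lemmas \ref{l:mult} and \ref{l:fold}, there are $c>0$, $r\in(0,r_0)$ and a random vector $Z$ with $|Z|\leq r_0$ such that the law $\mu$ of $e^Z$ satisfies
\begin{equation}
\label{e:hs} \omega(\mu,y(Y))\geq c\quad\text{whenever }|Y|\leq r.
\end{equation}

Suppose that $T$ is not Hilbert--Schmidt. Let $M_n$ be the supremum of $\|TP\|_2$ over orthogonal projections $P$ of rank at most $n$. Then $M_n\to\infty$, and $\|TBP\|_2\leq\|B\|M_n$ for every such $P$ and every bounded operator $B$. Choose $P$ with $\Lambda=\|TP\|_2\geq M_n/2$. The singular value decomposition gives finite orthonormal systems $(e_k)$, in the range of $P$, and $(f_k)$ such that $Te_k=\lambda_kf_k$, $\lambda_k>0$ and $\sum_k\lambda_k^2=\Lambda^2$. Let $a_k=r\lambda_k/\Lambda$. Since $B_1TB_2-T=(B_1-I)TB_2+T(B_2-I)$, we have $\|(B_1TB_2-T)P\|_2\leq0.21M_n\leq\Lambda/2$. By the Cauchy--Schwarz inequality,
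\begin{equation}
\label{e:trace} \sum_ka_k\langle B_1TB_2e_k,f_k\rangle\geq r\Lambda/2.
\end{equation}

Let $\ee=(\ee_k)$ be independent uniform signs, independent of $Z$. Put $Y_\ee=\sum_k\ee_ka_ke_k$ and $w_\ee=\sum_k\ee_kf_k$, so that $|Y_\ee|=r$. Fix a value of $Z$. For each $k$ write $\Phi(Z,Y_\ee)=A_k+\ee_kD_k$, where $A_k$ and $D_k$ do not depend on $\ee_k$. Then
\[ \langle\Phi(Z,Y_\ee),w_\ee\rangle=\sum_k\langle D_k,f_k\rangle+R,\qquad R=\sum_k\ee_k\langle A_k,f_k\rangle. \]
The bounds on the derivatives give $|D_k|\leq Ca_k$ and $|D_k-a_kB_1TB_2e_k|\leq2Ca_k^2$, with $B_1,B_2$ evaluated at $(Z,Y_\ee)$. By \eqref{e:trace}, the first sum is at least $r\Lambda/2-2Cr^2$.

To estimate $R$, let $\EE_k$ denote averaging over $\ee_k$. As $A_k=\EE_k\Phi$, the diagonal terms of $\EE R^2$ add up to at most $\EE|\Phi|^2\leq1$. For $k\neq l$, expanding in $\ee_k$ and $\ee_l$ gives
\[ \EE\big[\ee_k\ee_l\langle A_k,f_k\rangle\langle A_l,f_l\rangle\big]=\EE\big[\EE_k\langle D_l,f_k\rangle\cdot\EE_l\langle D_k,f_l\rangle\big]. \]
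These terms add up to at most $\sum_{k,l}\EE\langle D_l,f_k\rangle^2\leq C^2r^2$. Thus $\EE R^2\leq1+C^2r^2$. We also have $\EE\langle Z,w_\ee\rangle^2\leq1$. By Chebyshev's inequality,
\[ \mathbb P\big(\langle Z,w_\ee\rangle>r\Lambda/4\big)+\mathbb P\big(\langle\Phi(Z,Y_\ee),w_\ee\rangle\leq r\Lambda/4\big)\longrightarrow0\quad\text{as }n\to\infty. \]
Conditionally on $\ee$, this sum equals $\mu(B)+(\mu y)(G\setminus B)$ for a Borel set $B$ and $y=y(Y_\ee)$. It is therefore at least $c$ by \eqref{e:hs}, a contradiction.
\end{proof}
\begin{prop}
If $\ad X$ is Hilbert--Schmidt for every $X\in\lie$, then $\exp(\lie)\subseteq Q(G)$.
\end{prop}
\begin{proof}
By the closed graph theorem and a rescaling of the norm, we may assume that $\|\ad Y\|_2\leq|Y|/2$ for all $Y$. Fix $X\in\lie$. Let $\fff=\rr\Omega\oplus\bigoplus_{k\geq1}\lie^{\otimes k}$ be the Hilbert sum of the Hilbert tensor powers of $\lie$, with $|\Omega|=1$. The operator $\ell(Y)w=Y\otimes w$ on $\fff$ has norm $|Y|$. Define $J:\fff\to\lie$ by
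\[ J\Omega=X,\qquad J(Y_1\otimes\dots\otimes Y_k)=(\ad Y_1)\cdots(\ad Y_k)X. \]
Let $s_k$ be the sum of $|Jw|^2$ over a product orthonormal basis of $\lie^{\otimes k}$. Then $s_{k+1}=\sum_w\|\ad Jw\|_2^2\leq s_k/4$. So $J$ is a well-defined Hilbert--Schmidt operator, and $J\ell(Y)=(\ad Y)J$. Let $(w_i)$ be an orthonormal basis of $\fff$. Let $\gamma$ be the law of $Z=\sum_i\xi_iJw_i$, where the $\xi_i$ are independent standard Gaussian variables.

The following is an elementary form of a theorem of R. Ramer \cite{R}.
\begin{claim}
\label{cl:ramer} Let $F:\lie\to\fff$ be smooth, with $|F|\leq1$ and $\|F'\|\,\|J\|_2\leq1/2$ everywhere. Then the law of $Z+JF(Z)$ is absolutely continuous with respect to $\gamma$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:ramer}]
Let $P_n$ be the projection onto the span of the first $n$ vectors $w_i$. On this span consider a standard Gaussian vector $\xi$ and the map $\varphi(w)=P_nF(Jw)$. Since $\|\varphi'\|_2\leq1/2$, the map $w\mapsto w+\varphi(w)$ is a diffeomorphism. A change of variables and Gaussian integration by parts show that the relative entropy of the law of $\xi+\varphi(\xi)$ with respect to that of $\xi$ is
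\[ \EE\big[\tfrac12|\varphi|^2+\tr\varphi'-\log\det(I+\varphi')\big]\leq\EE\big[\tfrac12|\varphi|^2+\|\varphi'\|_2^2\big]\leq1. \]
Applying $J$ does not increase relative entropy. As $n\to\infty$, the two image laws converge weakly to those of $Z+JF(Z)$ and $Z$. Relative entropy is jointly lower semicontinuous, so it is finite for the limits. This implies absolute continuity.
\end{proof}
Let $\psi(x)=x\log x/(x-1)$, regarded as a power series in $x-1$. For small $Z,v\in\lie$ the Baker--Campbell--Hausdorff formula reads
\[ \log(e^Ze^v)=Z+\int_0^1\psi(e^{\ad Z}e^{s\ad v})v\,ds. \]
If $v=Jw$, the right-hand side equals $Z+JF_w(Z)$, where
\[ F_w(Z)=\int_0^1\psi(e^{\ell(Z)}e^{s\ell(v)})w\,ds. \]
There is $r>0$ such that, for small $w$, all this is valid on the ball $|Z|<2r$, and $F_w$ and its derivative are $O(|w|)$ there. We multiply $F_w$ by a smooth cut-off function that equals $1$ for $|Z|\leq r$. Claim \ref{cl:ramer} applies to the result when $|w|$ is small enough.

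Let $\mu=\exp_*\gamma$, and let $\alpha$ be the image under $\exp$ of the restriction of $\gamma$ to the ball $|Z|\leq r$. Then $0\neq\alpha\leq\mu$, and we have shown that $\alpha e^{Jw}\ll\mu$ for small $w$. Hence $\omega(\mu,e^{Jw})>0$ for small $w$. Finally,
\[ e^Ye^{tX}e^{-Y}=e^{Jw}\quad\text{with}\quad w=te^{\ell(Y)}\Omega, \]
and $|w|\leq3|t|$ when $|Y|\leq1$. By Corollary \ref{c:Q}, $e^{tX}\in Q(G)$ for all small $t$. Since $Q(G)$ is a group, $e^X\in Q(G)$.
\end{proof}
\begin{rem}
Let $(\lambda_k)$ be a bounded real sequence, and let $t\in\rr$ act on complex $\ell_2$ by multiplying the $k$-th coordinate by $e^{it\lambda_k}$. By Theorem C, the metabelian group $\ell_2\rtimes\rr$ has the Steinhaus property if and only if $\sum_k\lambda_k^2<\infty$. It satisfies (i) and (ii) of Corollary \ref{c:structure} as soon as $\lambda_k\to0$, so those conditions are not sufficient in general. On the other hand, the group of sequences $(g_k)$ in $SO(3)$ with $\sum_k\|g_k-1\|^2<\infty$ has the Steinhaus property, although it has trivial center and is not locally compact.
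\end{rem}
\begin{rem}
The difference set in Theorem A(ii) has empty interior, but we do not claim that it is meager, as it is in Solecki's examples in products of countable groups. So our results do not determine the groups in which $A^{-1}A$ is merely non-meager for every analytic $A$ that is not Haar-null, the property for which \cite{D} gives a sufficient condition. We also leave undecided whether, outside the class covered by Theorem B, the Steinhaus property forces every left Haar-null set to be Haar-null.
\end{rem}


\end{document}
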